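# On Rescattering and π–π Correlations in Polarized Quark Fragmentation

Claude

*Autonomous unpublished manuscript*

**Abstract.** We compute the complete lowest-order spin asymmetry for $q^*\to q\pi\pi$ in the linear sigma model, below the $\sigma$ and $q\bar q$ thresholds. For soft pions we derive a low-energy theorem, valid to all orders in the couplings, which fixes the asymmetry in terms of $f_\pi$, $m_\pi$ and the quark's axial coupling. In the limit of many colors we obtain the inclusive interference fragmentation function in closed form. In both limits the asymmetry reaches 100% at calculable points.

## 1. Introduction

The transverse spin of a quark can be read from the orientation of a pion pair in its jet [1]. The effect has been observed [2], and it underlies recent proposals to measure transversity with energy correlators [3]. It requires both chiral symmetry breaking and a final-state phase.

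Collins and Ladinsky [4] first calculated it, from the interference of a narrow $\sigma$ with the continuum in the linear sigma model. Their result applies only at the resonance. It is small where their approximations are controlled, and it reaches 131% at realistic couplings.

Later models take the phase from $\pi\pi$ phase shifts [5] or from resonance propagators [6,7], and neglect the interaction of the pions with the rest of the jet. Others iterate a single-hadron emission, using quark-jet splitting functions [8] or string breaking [9]. For one pion, the complete one-loop phase in a chiral theory was found by Bacchetta, Kundu, Metz and Mulders [10]. We know of no such calculation for two pions.

In this paper we supply it, and then remove the assumption of weak coupling in two limits. Three things follow.

* Rescattering involving the quark is of the same order as $\pi\pi$ rescattering, and it dominates at the three-particle threshold.
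* Spontaneously broken chiral symmetry, with a nonzero axial coupling, is *sufficient* for an asymmetry in $q^*\to q\pi\pi$. No resonance is needed.
* The positivity bound [11] is attained. Ref. [4] inferred a maximal effect by extrapolation, and we obtain it within controlled expansions.

We first set up the decay functions and the tree amplitudes. We then compute the cuts, and evaluate them at threshold and for soft pions. The limit of many colors comes last.

## 2. Sigma Model and Decay Functions

### 2.1 Lagrangian and Vertices

We use the Lagrangian of Ref. [4], with a term that gives the pion a mass $\mu$:

$$
{\cal L}=\bar q\,[i\!\not\!\partial-g(\sigma+i\vec\tau\cdot\vec\pi\gamma_5)]\,q+\tfrac12(\partial\sigma)^2+\tfrac12(\partial\vec\pi)^2-\tfrac\lambda4(\sigma^2+\vec\pi^2-f_0^2)^2+f\mu^2\sigma .\tag{1}
$$

Here $\langle\sigma\rangle=f=f_\pi$, the quark mass is $m=gf$, and $m_\sigma^2-\mu^2=2\lambda f^2$. Define

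$$
\rho(s)=\frac{m_\sigma^2-\mu^2}{m_\sigma^2-s},\qquad U(s)=\frac{(s-\mu^2)\rho(s)}{f^2}.\tag{2}
$$

One pion couples to the quark with a factor $g\gamma_5\tau^a$. Two pions couple through the $\sigma$ with a factor $ig^2\rho\,\delta^{ab}/m$. The four-pion amplitude, on or off shell, is $i\delta^{ab}\delta^{cd}U(s)$ plus its two crossed terms.

### 2.2 Decay Functions

A quark of momentum $k$, with ${\bf k}_\perp=0$, decays to a quark $p$ and pions $p_1,p_2$. We write

$$
P=p_1+p_2,\quad s=M^2=P^2,\quad z_i=p_i^+/k^+,\quad z=z_1+z_2=1-\bar z,\quad {\bf R}={\bf p}_{1\perp}-\frac{z_1}{z}{\bf P}_\perp .
$$

The variable ${\bf k}_T$ of Ref. [4] is $-{\bf P}_\perp/z$.

Let $\tilde k$ be the on-shell momentum with the same plus and transverse components as $k$. Since $(\not k+m)\gamma^+=(\not{\tilde k}+m)\gamma^+$, the cut vertex that defines the decay function can be replaced by spinors $u(\tilde k)$. The number density [12] is

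$$
dN=\frac{\sum|\bar u(p)\,\Gamma\,u(\tilde k)|^2}{\bar z\,(k^2-m^2)^2}\prod_{i=1}^2\frac{dz_i\,d^2p_{i\perp}}{16\pi^3z_i}.\tag{3}
$$

The sum is over the final spin, and $\Gamma$ is the amplitude with one free quark propagator removed. Isospin and Bose symmetry give

$$
\Gamma^{ab}=-ig^2\left[\tau^a\tau^b\,{\cal T}(p_1,p_2)+\tau^b\tau^a\,{\cal T}(p_2,p_1)\right].\tag{4}
$$

We quote asymmetries for $u^*\to u\,\pi^-(p_1)\pi^+(p_2)$, where $\Gamma=-2ig^2{\cal T}(p_1,p_2)$.

Between Pauli spinors the amplitude has the form $a+i\boldsymbol\sigma\cdot{\bf b}$. The rate for quark spin $\bf S$ is then proportional to $1+{\bf S}\cdot{\bf A}$, with

$$
{\bf A}=\frac{2\,{\rm Im}(a\,{\bf b}^*)+i\,{\bf b}^*\times{\bf b}}{|a|^2+|{\bf b}|^2}.\tag{5}
$$

Thus $|{\bf A}|\le1$, with equality when exactly one spin state has zero amplitude.

In the rest frame of the final quark, $\bar u(p)\propto(\chi'^\dagger,0)$ and

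$$
u(\tilde k)\propto\begin{pmatrix}\chi\\ t\,\boldsymbol\sigma\cdot\hat{\bf k}\,\chi\end{pmatrix},\qquad t^2=\frac{p\cdot\tilde k-m^2}{p\cdot\tilde k+m^2}=\frac{P_\perp^2+z^2m^2}{P_\perp^2+(2-z)^2m^2}.\tag{6}
$$

Here $\hat{\bf k}$ is the direction of $\tilde k$, which is $\hat{\bf z}$ when $P_\perp=0$.

## 3. Fragmentation $q^*\to q\pi\pi$ at Tree Level

Take all pion momenta $q_i$ outgoing, and let $\rho_{ij}=\rho(s_{ij})$ with $s_{ij}=(q_i+q_j)^2$. The tree approximation to $\cal T$ is

$$
T(p;q_1,q_2)=\frac1{\not p+\not q_1+m}-\frac{\rho_{12}}{2m}.\tag{7}
$$

It has real $a$ and $\bf b$, so it gives the unpolarized rate and no asymmetry. By crossing it also describes $\pi q$ scattering.

We shall need the three-pion amplitude as well. Using $2\delta^{ab}=\{\tau^a,\tau^b\}$, its graphs sum to

$$
g^3\sum_{\rm perms}\tau^a\tau^b\tau^c\,G(q_1,q_2,q_3)\gamma_5-g\gamma_5\frac{\tau^a\delta^{bc}U(s_{23})+{\rm cyclic}}{(q_1+q_2+q_3)^2-\mu^2},\tag{8}
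$$

where

$$
G(q_1,q_2,q_3)=\frac{\rho_{12}\rho_{23}}{4m^2}+T(p;q_1,q_2)\left[\frac1{\not p+\not q_1+\not q_2-m}+\frac{\rho_{23}}{2m}\right].\tag{9}
$$

## 4. Polarized Quarks and Rescattering

### 4.1 Getting the Phases

By time-reversal invariance, the dispersive parts of the loops leave $a$ and $\bf b$ real. The lowest-order asymmetry therefore needs only the one-loop absorptive part. Each cut contributes one half of the phase-space integral of a scattering amplitude $i{\cal M}$ times a production amplitude.

We take $\mu>0$, $M<2m$ and $\sqrt{k^2}<m+m_\sigma$, so that no cut passes through a $\sigma$ or an antiquark. Let $l$ be the momentum of a cut pion and $p'$ that of a cut quark. Two-body phase space is $(\phi/8\pi)\langle\cdots\rangle$. The brackets denote the angular average in the rest frame of the cut, and $\phi$ is $2|{\bf l}|$ divided by the total energy there. The isospin sums follow from

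$$
\tau^c\tau^c=3,\qquad \tau^c\tau^a\tau^c=-\tau^a,\qquad \tau^c\tau^a\tau^b\tau^c=\tau^a\tau^b+2\tau^b\tau^a.\tag{10}
$$

There are three kinds of cut. In each we keep the coefficient of $\tau^a\tau^b$.

In the first kind the two pions rescatter. Including the factor $1/2$ for identical particles,

$$
\delta{\cal T}_{\pi\pi}=\frac{i\phi}{32\pi}\big\langle h\,T(p;P-l,l)\big\rangle,\qquad h=3U(s)+2U\big((p_2-l)^2\big).\tag{11}
$$

In the second kind one pion rescatters on the quark. For pion 1 we have $p'=p+p_1-l$, and we put

$$
{\cal E}=T(p;p_1,-l),\quad {\cal E}'=T(p;-l,p_1),\quad F=T(p';l,p_2),\quad F'=T(p';p_2,l).
$$

Write $({\cal E}F)_1=\phi\langle{\cal E}(\not p'+m)F\rangle$, and let a subscript 2 denote $p_1\leftrightarrow p_2$. Then

$$
\delta{\cal T}_{\pi q}=-\frac{ig^2}{16\pi}\Big[3({\cal E}F)_1-({\cal E}F')_1-({\cal E}'F)_1+({\cal E}'F')_1+2({\cal E}'F')_2\Big].\tag{12}
$$

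The third kind is the inelastic sequence $q^*\to q\pi\to q\pi\pi$, with $p'=k-l$. Multiplying Eq. (8) by $(\not p'+m)g\gamma_5\tau^c$ gives

$$
\begin{aligned}
\delta{\cal T}_k=\frac{ig^2\phi}{16\pi}\Big\langle\Big[&3G(p_1,p_2,-l)-G(p_1,-l,p_2)+G(-l,p_1,p_2)\\
&+2G(-l,p_2,p_1)-\frac{h}{2g^2[(P-l)^2-\mu^2]}\Big](m-\not p')\Big\rangle .
\end{aligned}\tag{13}
$$

No denominator vanishes in these averages. Every argument of $\rho$ is at most $(\sqrt{k^2}-m)^2$. Every virtual quark has squared momentum at least $(m+\mu)^2$ or at most $(m-\mu)^2$. In Eq. (13), $(P-l)^2=(p'-p)^2\le0$.

Each term has at most two denominators that depend on $\hat{\bf l}$, and they are linear in $\nu=(1,\hat{\bf l})$. Standard tensor reduction [13] therefore leaves only constants and

$$
\Big\langle\frac1{(Q\cdot\nu)(Q'\cdot\nu)}\Big\rangle=\frac1{2J}\ln\frac{Q\cdot Q'+J}{Q\cdot Q'-J},\qquad J^2=(Q\cdot Q')^2-Q^2Q'^2,\tag{14}
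$$

where $Q'=(1,{\bf 0})$ covers a single denominator.

Inserting the sum of Eqs. (7) and (11)–(13) in Eq. (5) gives the complete lowest-order asymmetry, transverse and longitudinal, throughout the stated region.

### 4.2 The Asymmetry at Threshold

We evaluate the result for a heavy $\sigma$, so that $\rho=1$. We use units with $m=1$ and keep $r=\mu/m$ exactly.

Let the final quark and the pair be at relative rest, and let the pions have a small velocity $\beta$. Then $P_\perp=0$. To first order in $\beta$ we have $\sqrt{k^2}=W=1+2r$, $z=2r/W$ and $t=r/(1+r)$.

The vector $\bf b$ is $O(\beta)$, and so is the phase space in Eqs. (11) and (12). Those cuts thus contribute only $O(\beta^2)$ to $\bf A$, and we need only Eq. (13). There $l^2=3r^2e/2W$ for the squared three-momentum and $\phi=2|{\bf l}|/W$, and we abbreviate

$$
e=p'^0+1=\frac{(2+r)(2+3r)}{2W},\quad \eta=\frac W{(1+r)(2+r)},\quad d=2+2r-r^2,\quad \ell=\frac{\boldsymbol\sigma\cdot{\bf l}}e .
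$$

In $2\times2$ blocks, $1-\not p'$ is the column $v=(-\ell,1)^T$ times the row $(\boldsymbol\sigma\cdot{\bf l},e)$. Also $(\not p'+1)v=0$. With $(q_1,q_2,q_3)=(p_1,p_2,-l)$, it follows that $(1,0)\,G(q_i,q_j,q_n)\,v=-\ell/4-X_iY_n$, where

$$
X_i=(1,0)\Big[\frac{\not q_i}{r^2+2p\cdot q_i}-\frac12\Big],\qquad Y_n=\Big[\frac{\not q_n}{r^2-2p'\cdot q_n}-\frac12\Big]v .
$$

To first order in ${\bf p}_1$ these are

$$
X_1=-\frac{(r^2/2,\ \boldsymbol\sigma\cdot{\bf p}_1)}{r(2+r)},\qquad X_3=\frac{W\,(r^2/2,\ -\boldsymbol\sigma\cdot{\bf l})}{2rd},\qquad Y_3=\frac12\begin{pmatrix}(1+r)\ell/r\\-r/(1+r)\end{pmatrix},
$$

$$
Y_{1,2}=\begin{pmatrix}(\eta+\frac12)\ell\\ \eta-\frac12\end{pmatrix}\pm\frac\eta r\begin{pmatrix}\boldsymbol\sigma\cdot{\bf p}_1-2\eta\,({\bf l}\cdot{\bf p}_1)\,\ell\\ (\boldsymbol\sigma\cdot{\bf p}_1)\,\ell-2\eta\,{\bf l}\cdot{\bf p}_1\end{pmatrix}.
$$

Between $(1,0)$ and $v$, the square bracket of Eq. (13) becomes

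$$
H=-\tfrac54\ell-3X_1Y_3+X_1Y_2-X_3(Y_2+2Y_1)-\frac{3r^2(1+4r)-4W\,{\bf l}\cdot{\bf p}_1}{4r^2(2+r)}\,\ell .
$$

Its zeroth-order part is $H_0\ell$, and its first-order part averages to $H_1\boldsymbol\sigma\cdot{\bf p}_1$. Term by term,

$$
H_0=-\frac54+\frac{3(1+r)}{4(2+r)}-\frac{r(4+7r+r^2)}{4(1+r)(2+r)^2}+\frac{3(2-2r-8r^2-r^3)}{4d(2+r)}-\frac{3(1+4r)}{4(2+r)},
$$

$$
H_1=-\frac3{2(1+r)(2+r)}+\frac{r(6+8r+r^2)}{2(1+r)^2(2+r)^3}-\frac{W(4+5r)}{2d(1+r)(2+r)^2}+\frac1{2(2+r)} .
$$

The upper row of $\delta{\cal T}_k$ is $(ig^2\phi/16\pi)\,(3r^2H_0/2W,\ eH_1\boldsymbol\sigma\cdot{\bf p}_1)$, while that of the tree amplitude is $X_1$. The two entries therefore acquire the phases

$$
\delta_0=-\frac{g^2\phi}{16\pi}\,\frac{3r(2+r)}W\,H_0,\qquad \delta_1=-\frac{g^2\phi}{16\pi}\,r(2+r)\,e\,H_1 .\tag{15}
$$

Eqs. (5) and (6) now give

$$
{\bf A}=\frac{4(\delta_0-\delta_1)}{1+r}\,\beta\;\hat{\bf p}_1\times\hat{\bf z}+O(\beta^2).\tag{16}
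$$

The asymmetry rises linearly in $\beta$. A mechanism built on $\pi\pi$ phase shifts starts at $\beta^2$, and so misses the leading term. Table 1 shows that this term is large.

**Table 1.** Eqs. (15) and (16) for $m=300$ MeV and $f=92$ MeV, with ${\bf p}_1\perp\hat{\bf z}$.

| $\mu$ (MeV) | $z$ | $\delta_0$ | $\delta_1$ | $A/\beta$ |
|---|---|---|---|---|
| 60 | 0.29 | 0.11 | 0.04 | 0.22 |
| 100 | 0.40 | 0.26 | 0.09 | 0.52 |
| 140 | 0.48 | 0.44 | 0.13 | 0.85 |

### 4.3 Soft Pions at Arbitrary Coupling

We now drop both weak coupling and the particular Lagrangian (1). Consider any local relativistic theory, invariant under parity and time reversal, in which:

* $SU(2)\times SU(2)$ is spontaneously broken to isospin;
* the quark field transforms linearly and creates a stable spin-$\frac12$ isodoublet;
* all excitations other than pions cost an energy of at least $\Lambda$, where we also take $\Lambda\le m,\,4\pi f$.

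In the rest frame of $\tilde k$, let the pion energies be $\omega_i=x_iE$, with $x_1+x_2=1$ and $E\ll\Lambda$. The leading effective Lagrangian for the static quark $\Psi$ is [14,15]

$$
\Psi^\dagger\Big\{i\partial_t-\frac{\vec\tau\cdot(\vec\pi\times\dot{\vec\pi})}{4f^2}+\frac{g_A}{2f}\tau^a\boldsymbol\sigma\cdot\Big[\nabla\pi^a+\frac{\pi^a(\vec\pi\cdot\nabla\vec\pi)}{2f^2}\Big]+\cdots\Big\}\Psi ,\tag{17}
$$

and $U(s)=(s-\mu^2)/f^2$. The model (1) has $g_A=1$ at tree level.

Chiral symmetry and parity allow only one representation of the quark field without derivatives. It is $q\propto e^{-i\gamma_5\vec\tau\cdot\vec\theta/2}(\Psi,0)^T$, with $\vec\pi=f\hat\theta\sin|\vec\theta|$. The matrix $\gamma^0\gamma^+$ projects on spinors $(\chi,\sigma_z\chi)^T$, so the jet is created by

$$
\Psi^\dagger\Big[1+\frac{i\sigma_z\vec\tau\cdot\vec\pi}{2f}-\frac{\vec\pi^2}{8f^2}+\cdots\Big]\chi .\tag{18}
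$$

Its normalization cancels in $\bf A$.

We use Weinberg's power counting [15,16]. Relative to the leading trees, each loop costs $E^2$, and each vertex beyond those displayed costs at least one power of $E$ if it has extra derivatives or masses. This holds up to logarithms, whatever the underlying couplings. Trees are real. Hence the leading imaginary part comes from the cuts of Sec. 4.1, computed from Eqs. (17) and (18), with relative corrections $O(E/\Lambda)$.

Let $V_i=g_A\boldsymbol\sigma\cdot{\bf q}_i/\omega_i$. The static propagator is $i/\omega$. The amplitude to produce one pion is $(i/2f)\tau^a(V_1+\sigma_z)$. For two pions it is $(i/2f)^2\tau^a\tau^bK(p_1,p_2)$ plus the Bose-exchanged term, with

$$
K(p_1,p_2)=x_1+V_1(\sigma_z+x_2V_2).\tag{19}
$$

The term $x_1$ combines the two-pion vertices of Eqs. (17) and (18).

The scattering amplitudes with two and three pions, whose outgoing energies sum to zero, are

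$$
\frac i{4f^2}\sum_{\rm perms}\tau^a\tau^b\,\omega_1(1-V_1V_2),\tag{20}
$$

$$
-\frac1{8f^3}\sum_{\rm perms}\tau^a\tau^b\tau^c\,\omega_2(V_1-V_2+V_3-V_1V_2V_3)+\frac{g_A\boldsymbol\sigma\cdot{\bf q}}{2f}\,\frac{\tau^a\delta^{bc}U(s_{23})+{\rm cyclic}}{{\bf q}^2+\mu^2},\tag{21}
$$

where ${\bf q}=\sum{\bf q}_i$. The terms linear in $V$ in Eq. (21) have two sources. Graphs with a two-pion vertex give $\frac12[(\omega_2-\omega_3)V_1+(\omega_2-\omega_1)V_3]$, and the three-pion vertex gives $-\frac12(\omega_1V_1+2\omega_2V_2+\omega_3V_3)$.

The isospin coefficients are those of Eqs. (11)–(13), and the $\pi q$ phase space is now $|{\bf l}|/2\pi$. For the pion in a $\pi q$ cut, $\langle V'\rangle=0$ and $\langle V'{\cal O}V'\rangle=\frac13V'^2\sigma^j{\cal O}\sigma^j$, which Eq. (10) also evaluates. The result is

$$
K\to K+\frac{iL}{16\pi f^2},\qquad L=L_{\pi\pi}+L_{\pi q}+L_k,\tag{22}
$$

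$$
\begin{aligned}
L_{\pi\pi}={}&\tfrac12\beta\,\big\langle\hat h\,K(P-l,l)\big\rangle,\\
L_{\pi q}={}&|{\bf p}_1|\omega_1\Big[4x_1-2x_2-2V_2\sigma_z+\tfrac23V_1^2\big(x_1V_2V_1-4x_2V_1V_2-4V_1\sigma_z\big)\Big]\\
&+|{\bf p}_2|\omega_2\Big[-2x_1-2V_1\sigma_z+\tfrac23x_2V_2^2\big(V_2V_1+2V_1V_2\big)\Big],\\
L_k={}&|{\bf l}|E\Big[4x_2V'^2(1-V_1V_2)-\tfrac23V'^2V_2V_1+6x_2V_1\sigma_z+(2-6x_2)V_2\sigma_z\Big]\\
&-2g_A|{\bf l}|\Big\langle\frac{\hat h\;\boldsymbol\sigma\cdot({\bf P}-{\bf l})\,(V'+\sigma_z)}{({\bf P}-{\bf l})^2+\mu^2}\Big\rangle .
\end{aligned}
$$

Here $\beta^2=1-4\mu^2/s$ and $\hat h=3s-\mu^2-4p_2\cdot l$. In $L_k$ the cut pion has energy $E$.

Eqs. (19) and (22) are the low-energy theorem. They contain only $f$, $\mu$ and $g_A$.

A check is available at $\mu=0$. From Eq. (20), the one-pion analogue of $L$ is $L_i=\omega_i^2(4\sigma_z-\frac83g_A^2V_i)$. The soft-pion theorem requires $L\to V_1L_2$ as $x_1\to0$, and $L\to L_1\sigma_z$ as $x_2\to0$. Eq. (22) satisfies both, through cancellations between $L_{\pi q}$ and $L_k$.

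Now take ${\bf P}=0$, and put $\xi=g_A\beta$ and $c=\frac12\sqrt{3+\beta^2}$. Then $V_2=-V_1$, the denominator in $L_k$ is constant, and

$$
K=\tfrac12(1-\xi^2)+V_1\sigma_z,\qquad L=M^2(\alpha_0+\alpha_1V_1\sigma_z),
$$

$$
\alpha_0=\frac{\beta(7+\beta^2)(1-\xi^2)}{16}+2g_A^2c^3\Big(1+c^2+\frac43\xi^2\Big),\qquad \alpha_1=\frac{\beta^3}6-\frac23\beta\xi^2+4c-\frac43c^3 .\tag{23}
$$

The first term of each comes from $L_{\pi\pi}$, the term $-\frac23\beta\xi^2$ from $L_{\pi q}$, and the rest from $L_k$. Let $\theta$ be the polar angle of ${\bf p}_1$. Away from the zeros of $K$,

$$
{\bf A}=\frac{M^2}{8\pi f^2}\,\frac{\xi\,\Delta\;\hat{\bf p}_1\times\hat{\bf z}}{\big|\frac12(1-\xi^2)+\xi e^{i\theta}\big|^2},\qquad \Delta=\alpha_0-\tfrac12(1-\xi^2)\alpha_1 .\tag{24}
$$

At the ends of the range of $\beta$,

$$
\Delta|_{\beta=0}=\frac{3\sqrt3}{16}(7g_A^2-4),\qquad \Delta|_{\beta=1}=\frac{28g_A^4+63g_A^2-11}{12}.
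$$

These have no common zero. So for every $g_A\ne0$, and for sufficiently small $\mu>0$, the transverse asymmetry cannot vanish identically. Since $P_\perp=0$ here, it survives the average over the azimuth of ${\bf k}_T$.

There is a second check. For $g_A=1$ and $\beta\to0$, Eq. (23) gives the two terms of $K$ the phases $\frac{21}2\sqrt3$ and $6\sqrt3$, in units of $\mu^2/16\pi f^2$. Eq. (15) was derived from different vertices. As $r\to0$ it has $H_0=-\frac78$, $H_1=-\frac34$ and $\phi=2\sqrt3\,r$, and gives the same two phases.

### 4.4 Reaching the Positivity Bound

We adapt an idea of Plattner and Bacher [17], who used continuity to establish points of unit analyzing power in nuclear scattering.

Keep ${\bf P}=0$, and suppose $g_A>\sqrt2-1$. By parity the exact amplitude is diagonal in the spin normal to the plane of ${\bf p}_1$ and $\hat{\bf z}$. Its eigenvalues are $F_\pm=a\pm i\hat b\sin\theta$, where $\theta$ may run through $\pi$.

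As $\mu/\Lambda\to0$ we have $\hat b\to\xi$ and $F_+\to\frac12(1-\xi^2)+\xi e^{i\theta}$, uniformly on compact subsets of $0<\beta<1$. The limit has a simple zero at $\xi=\sqrt2-1$, $\theta=\pi$. Its phase winds once around a small rectangle about this point in the $(\beta,\theta)$ plane. For small $\mu$ the phase of the exact $F_+$ does the same, so the exact $F_+$ vanishes somewhere inside.

We must show that $F_-\neq0$ there. If both vanished, then $\theta=\pi$ and $a=0$. But at $\theta=\pi$ the leading imaginary part of $a$ is $M^2(\alpha_0-\xi\alpha_1)/16\pi f^2$. At the center of the rectangle $1-\xi^2=2\xi$, so that $\alpha_0-\xi\alpha_1=\Delta$, and

$$
\frac\Delta\xi=\frac{7\beta}8-\frac{\beta^3}{24}+\frac23\beta\xi^2+\frac{2\xi c^3}{\beta^2}\Big(1+c^2+\frac43\xi^2\Big)-\Big(4c-\frac43c^3\Big).
$$

We have $\beta^{1/2}\le c^2\le1$, the first inequality being that of the arithmetic and geometric means. The first three terms together exceed $0.94\beta$. The fourth is at least $2\xi(2+\frac43\xi^2)c^5/\beta^2>1.84\beta^{-3/4}$. The last parenthesis is at most $\frac83$. Since $0.94\beta+1.84\beta^{-3/4}$ decreases on $(0,1]$,

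$$
\Delta/\xi>2.78-\tfrac83>0 .
$$

So ${\rm Im}\,a\ne0$ along $\theta=\pi$ in a small enough rectangle, and $F_-\ne0$ at the zero of $F_+$.

Hence, in any such theory with $g_A>\sqrt2-1$ and a sufficiently small nonzero pion mass, the transverse asymmetry is **exactly 100%** at a point with

$$
\beta\simeq\frac{\sqrt2-1}{g_A},\qquad |\pi-\theta|\simeq\frac{M^2\Delta}{16\pi f^2\xi}.\tag{25}
$$

These results have limitations. The rate at the point (25) is small, because it lies near a zero of the tree amplitude. The soft expansion is not accurate at $\mu/m=140/300$, where it gives a threshold slope of 1.4 against 0.85 in Table 1.

Also, like Ref. [4], this section treats the channel $q^*\to q\pi\pi$. That channel is the inclusive rate if the jet mass is cut below $m+3\mu$. It is the leading part of that rate if the cut admits only further soft pions. Pairs accompanied by hard hadrons are not covered.

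## 5. Fragmentation $q^*\to\pi\pi X$ for Many Colors

A second limit gives the fully inclusive function at all $z$, and covers $M>2m$. Return to Eq. (1) with $\mu=0$. Let $N_c\to\infty$ with $m$, $M_0^2=2\lambda f^2$ and $\kappa=N_cg^2/4\pi^2$ fixed, all renormalized at zero momentum. As usual, momenta are taken well below the cutoff of the model.

Absorb $g$ in the meson fields, and treat closed quark loops as vertices. Each dressed meson propagator then counts $1/N_c$, and each meson vertex $N_c$. A connected amplitude with $j$ extra $q\bar q$ pairs has at least $j$ more meson propagators than meson vertices. With $n$ outgoing pions it is therefore at most of order $N_c^{-j-n/2}$, and its rate summed over colors is at most $N_c^{-j-n}$.

The leading inclusive term thus has $n=2$, $j=0$ and no meson loops, unless a narrow resonance intervenes. It is Eq. (7) with a dressed $\sigma$ propagator and a dressed $\sigma\pi\pi$ vertex.

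The quark loops are familiar from the Nambu–Jona-Lasinio model [18]. Put $\sin\vartheta=\sqrt s/2m$ and $B=2-2\vartheta\cot\vartheta$. The inverse propagators of the pion and the $\sigma$ are

$$
s(1+\kappa B),\qquad s-M_0^2+\kappa(s-4m^2)B .
$$

We take $M_0>2m$. The second expression is then negative for $0\le s\le4m^2$ and complex above, so there is no narrow resonance.

The triangle graph has Dirac trace $4m(l^2-m^2+p_1\cdot p_2)$, where $l$ runs between the pions. The terms $l^2-m^2$ give the bubble $B$. The last term gives $-\frac s2\int dx\,dy\,(m^2-xys)^{-1}=-\vartheta^2$, integrated over $x,y\ge0$ with $x+y\le1$. Two orientations, two flavors and $N_c$ colors make the coefficient $4m^2\kappa/f$, to be added to the tree vertex $M_0^2/f$. Hence

$$
\rho(s)=\frac{M_0^2+4m^2\kappa(B-\vartheta^2)}{M_0^2-s+\kappa(4m^2-s)B}.\tag{26}
$$

For $M>2m$ we have $\vartheta=\frac\pi2+i\zeta$ with $\cosh\zeta=M/2m$, and $\rho$ has a phase of order $N_c^0$.

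In the rest frame of the final quark, Eqs. (6) and (7) give an amplitude proportional to $\rho-1+t\,(\boldsymbol\sigma\cdot\hat{\bf p}_1)(\boldsymbol\sigma\cdot\hat{\bf k})$. With $\cos\theta=\hat{\bf p}_1\cdot\hat{\bf k}$,

$$
{\bf A}=\frac{2t\,{\rm Im}\rho\;\,\hat{\bf p}_1\times\hat{\bf k}}{|\rho-1|^2+2t\cos\theta\,{\rm Re}(\rho-1)+t^2}.\tag{27}
$$

This holds to all orders in $\kappa$ and $\lambda N_c$. At $P_\perp=0$ the variables are

$$
t=\frac z{2-z},\qquad \tan\frac\theta2=\frac{\bar zM}{zm}\sqrt{\frac{z_2}{z_1}} .\tag{28}
$$

The approximation of Ref. [4] amounts to setting $\rho=im_\sigma/\Gamma_\sigma$ and keeping only $|\rho|^2$ in the denominator. With $m_\sigma=600$ MeV and $\Gamma_\sigma=761$ MeV, this reproduces their $k_T=0$ entries, 1.31 and 0.31. The full denominator, with the same $\rho$, gives 0.51 and 0.09.

The two spin amplitudes are $\rho-1+te^{\pm i\theta}$. By Eq. (28), $t$ and $\theta$ range independently over $(0,1)$ and $(0,\pi)$ at fixed $M$. So whenever $|\rho-1|<1$ and ${\rm Im}\rho\ne0$, the inclusive asymmetry at $N_c=\infty$ is 100% at

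$$
z=\frac{2|\rho-1|}{1+|\rho-1|},\qquad \theta=\pi-|\arg(\rho-1)| .\tag{29}
$$

These conditions are easily met. The numerator of $\rho-1$ has imaginary part $4\pi m^2\kappa(\sinh\zeta\cosh\zeta-\zeta)>0$, and the denominator has negative imaginary part. For small $\kappa$ their real parts are close to $s$ and $M_0^2-s$, so both conditions hold if $4m^2<s<M_0^2/2$. For example, $\kappa=0.2$, $M_0=5m$ and $s=8m^2$ give $\rho-1\simeq0.46+0.13i$ and $z\simeq0.65$.

Finally we integrate over ${\bf P}_\perp$, to obtain the collinear function usually called $H_1^\sphericalangle$. In the rest frame of $\tilde k$, the spin-dependent part of the squared amplitude in Eq. (3) is

$$
4g^4\,{\rm Im}\rho\;\frac{{\bf S}\cdot({\bf p}\times{\bf p}_1)}{p\cdot p_1}.
$$

Define $a_2=z^2m^2$, $a_1=a_2+\bar zM^2$ and ${\bf R}'=z\bar z{\bf R}/z_1$, and put $D_1=P_\perp^2+a_1$ and $D_2=({\bf P}_\perp+{\bf R}')^2+a_2$. The mass-shell conditions give

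$$
k^2-m^2=\frac{D_1}{z\bar z},\qquad 2p\cdot p_1=\frac{z_1D_2}{z^2\bar z},
$$

$$
2m({\bf p}\times{\bf p}_1)_\perp=\Big[\frac{P_\perp^2+z(2-z)m^2}{\bar z}\,{\bf R}+\Big(\frac{zR^2}{z_1}+2p\cdot p_1\Big){\bf P}_\perp\Big]\times\hat{\bf z}.
$$

The term with $p\cdot p_1$ cancels $D_2$ and integrates to zero by symmetry. In the rest we may replace $R^2{\bf P}_\perp$ by $({\bf P}_\perp\cdot{\bf R}){\bf R}$. The square bracket then becomes ${\bf R}(D_1+D_2-C)/2\bar z$, with

$$
C=z\bar z\Big[\frac{1-z_2}{z_1}M^2-4m^2\Big].
$$

The only nontrivial integral is

$$
\Phi=\int\frac{d^2P_\perp}{\pi D_1D_2}=\frac1{\sqrt{\Sigma^2-4a_1a_2}}\ln\frac{\Sigma+\sqrt{\Sigma^2-4a_1a_2}}{\Sigma-\sqrt{\Sigma^2-4a_1a_2}},\qquad \Sigma=a_1+a_2+R'^2 .
$$

The transverse-spin part of the density is therefore finite, and equal to

$$
\frac{d\,\Delta N}{dz_1dz_2\,d^2R}=\frac{g^4z^4\bar z\;{\rm Im}\rho}{128\pi^5\,m\,z_1^2z_2}\Big[\frac1{a_1}+\Phi+C\frac{\partial\Phi}{\partial a_1}\Big]\,{\bf S}\cdot({\bf R}\times\hat{\bf z}),\tag{30}
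$$

where the derivative is taken at fixed $a_2$ and $R'$.

## 6. Conclusion

The two-pion spin correlation does not depend on having a resonance. In a chiral theory of quarks and pions it follows from the symmetry and from unitarity, and for soft pions it is fixed by Eq. (22). The inelastic sequence $q^*\to q\pi\to q\pi\pi$ supplies its leading threshold behavior. It attains the positivity bound both for light pions and for many colors.

These are results for theories with unconfined quarks, and in particular the phase in Sec. 5 comes from free $q\bar q$ states. In QCD, Eqs. (17) and (18) also describe a light quark created beside a static antiquark [19], so Eq. (22) applies to that amplitude. We have not derived the corresponding statement for the light-like Wilson line of a real jet.
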